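\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Degeneration and the noncommutative BV equation.]{Hodge-to-de Rham degeneration and the noncommutative Batalin-Vilkovisky equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that all obstructions to extending a finite-dimensional cyclic $A_\infty$-algebra to a solution of the noncommutative Batalin-Vilkovisky equation are torsion for Connes' periodicity operators. The extension therefore exists whenever the Hodge-to-de Rham spectral sequence degenerates. For smooth algebras this condition is also necessary, and in the $\mathbb Z$-graded smooth case it always holds. There is a similar criterion when boundary components without legs are allowed. Without smoothness, an example shows that the vanishing of the first obstruction is not sufficient.
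\end{abstract}

\maketitle

\section{Introduction.}

I prove that a finite-dimensional cyclic $A_\infty$-algebra extends to a solution of the noncommutative Batalin-Vilkovisky equation as soon as its Hodge-to-de Rham spectral sequence degenerates. In particular, every $\mathbb Z$-graded smooth cyclic $A_\infty$-algebra has such an extension.

The equation is due to Barannikov \cite{B06}. Its equivariant form is
\begin{equation}\label{BV}
\hbar\Delta S+\frac12\{S,S\}+IS=0,\qquad S=\sum_{i\ge1,\,g\ge0}\hbar^{2g+i-1}S_{i,g}.
\end{equation}
Here $S_{i,g}$ is a functional on $i$-tuples of cyclic words in $\Pi A$, the space $A$ has an odd or even scalar product, and $I$ is an odd symmetry whose square need not vanish. The leading term $m=S_{1,0}$ is a cyclic $A_\infty$-structure.

In \cite{B10} Barannikov constructs solutions by summing over ribbon graphs. The input is an associative algebra or, more generally, a cyclic $A_\infty$-algebra satisfying the strict identity $\Delta m=0$. Algebras coming from geometry, such as the Ext-algebra of a sheaf on a Calabi-Yau manifold, are not given in this form. He suggested that many of them should extend to solutions all the same.

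The results below require no identity on $m$. The obstruction to finding $S_{i,g}$ lies in the $i$-th tensor power of cyclic cohomology, which carries $i$ periodicity operators. I show that it is always killed by a universal nonzero polynomial in these operators (theorem \ref{torsion}). Degeneration means that there is no such torsion, so it implies that every partial solution extends (theorem \ref{main}). Neither smoothness nor a unit is needed. For smooth algebras the result is sharp: a solution exists if and only if $\Delta m$ is exact, and this holds if and only if the spectral sequence degenerates (theorem \ref{smooth}). One would like exactness of $\Delta m$ to be the criterion for all algebras. Theorem \ref{example} shows that it is not.

The obstruction theory for (\ref{BV}) was set up by Hamilton \cite{Ha}, see also \cite{GGHZ}. The closest existence result I know is theorem C of Ulmer \cite{U1}, see also \cite{U2}. It concerns the variant of (\ref{BV}) with empty cycles. It gives a solution for an object with vanishing Chern character in a smooth cyclic category with a splitting of the Hodge filtration. That theorem is conditional on an assumption about open-closed string vertices, which is expected to follow from announced work of Amorim and Tu. For strictly unital categories, theorem \ref{nu} and corollary \ref{object} give the conclusion without this assumption and without smoothness. There the Chern character is taken in negative cyclic homology. For (\ref{BV}) itself no condition on the Chern character is needed.

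The idea that a trivialization of the circle action allows one to fill in nodal curves goes back to Kontsevich and Soibelman \cite{KS} and Costello \cite{C}. The analogous vanishing of obstructions to classical Calabi-Yau deformations in periodic cyclic homology is in \cite{TV}. Efimov \cite{E} related the supertrace defining $\Delta m$ to the Mukai pairing, and found an $A_\infty$-algebra for which it is not exact. My example builds on his construction. For doubles of $L_\infty$-algebras the first obstruction is the only one, by Braun and Lazarev \cite{BL}. The graph complexes used below are variants of those in \cite{MW} and in \cite{KS}, \cite{WW}.

The paper is arranged as follows. Section \ref{sObs} proves the torsion and existence theorems. Its main step is a bound on the homology of a complex of stable ribbon graphs with legs. Section \ref{sSmooth} treats smooth algebras, section \ref{sNu} allows empty cycles, and section \ref{sEx} contains the example.

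\emph{Notations}. The field $k$ is algebraically closed of characteristic zero. Spaces are $\mathbb Z/2\mathbb Z$-graded and Koszul signs are implicit. The word ``algebra'' includes categories with finitely many objects. Thus $A=\bigoplus A_{pq}$ with $\dim_kA<\infty$, the nondegenerate scalar product $\beta$ pairs $A_{pq}$ with $A_{qp}$, and all words are cyclically composable. I put $V=\Pi A$ and denote the $A_\infty$-operations by $\mu_n:V^{\otimes n}\to V$. Functionals on words may be infinite sums. Hochschild, cyclic and negative cyclic homology are denoted by $HH$, $HC$ and $HC^-$, and $C^\lambda$ is Connes' complex. Flags, edges and legs of graphs are as in \cite{B10}.

\section{Equivariant $A_\infty$-algebras and their obstructions.}\label{sObs}

Let $\beta$ be odd or even, and let $I$ be an odd operator preserving $\beta$ and the spaces $A_{pq}$. I assume that $I^2$ is diagonalizable. Let $m$ be a cyclic tensor, supported on words of length at least three, with $Im+\frac12\{m,m\}=0$. Applying $I$ to this equation gives $I^2m=0$. Hence $A_0=\ker I^2$ is an ordinary $A_\infty$-algebra with differential $I$. From now on all tensors are taken $I^2$-invariant. For $I^2=0$ this is no restriction.

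\subsection{The equation order by order.}

Let $F_i$ be the space of functionals on ordered $i$-tuples of nonempty cyclic words in $V$. It is a complex with differential $d=I+\{m,\cdot\}$. The term $S_{i,g}\in F_i$ is symmetric in the $i$ words for odd $\beta$, and antisymmetric for even $\beta$.

I recall the definition of $\Delta$ from \cite{B06}. For a pair $e$ of slots, the operator $c_e$ inserts the inverse of $\beta$ into them. It cuts a cycle in two if both slots lie on that cycle, and merges two cycles otherwise. It is set to zero if an empty cycle would appear. For even $\beta$ every cycle is given an additional odd parity. Then, for both parities of $\beta$, the operators $c_e$ are odd and anticommute. Summing them within one tensor gives $\Delta=\Delta'+\Delta''$, where $\Delta'$ cuts and $\Delta''$ merges. Summing them between two tensors gives the bracket.

Call $\ell=2g+i-1$ the \emph{order} of the type $(i,g)$. For $\ell\ge1$ the component of (\ref{BV}) of type $(i,g)$ is
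\begin{equation}\label{comp}
dS_{i,g}+O_{i,g}=0,\qquad
O_{i,g}=\Delta'S_{i-1,g}+\Delta''S_{i+1,g-1}+\frac12\sum\{S_{i_1,g_1},S_{i_2,g_2}\}.
\end{equation}
The sum is over pairs of types of positive order with $i_1+i_2=i+1$ and $g_1+g_2=g$. Thus $O_{i,g}$ involves only terms of order less than $\ell$, and $O_{2,0}=\Delta m$. A \emph{solution of order $n$} is a choice of the terms of order at most $n$, with $S_{1,0}=m$, satisfying (\ref{comp}) for $\ell\le n$.

\subsection{Periodicity operators.}\label{sPer}

Consider a family of complexes $M(n_1,\dots,n_i)$, $n_a\ge1$, with commuting actions of the rotation groups $\mathbb Z/n_a\mathbb Z$. Suppose that it carries operators grafting $\mu_r$, $r\ge2$, into any slot, which are compatible with rotations and satisfy the $A_\infty$-relations. The basic example is the family of functionals on $V^{\otimes n_1}\otimes\dots\otimes V^{\otimes n_i}$.

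The cyclic bicomplex, with columns $b$, $-b'$ and rows $1-t$, $N$ (see \cite[2.1]{L}), is given by universal formulas in these operators. Form it in each of the $i$ directions and take the product total complex. The rows are exact, so the result is quasi-isomorphic to the complex $M^\lambda$ of rotation invariants in $\prod M(n_1,\dots,n_i)$. Shifting by two columns in the $a$-th direction gives commuting operators $u_1,\dots,u_i$ on $H(M^\lambda)$, natural in $M$. In the basic example $M^\lambda=F_i$.

\begin{definition}
An $A_\infty$-algebra has the \emph{degeneration property} if Connes' periodicity map $HC\to HC$ is surjective.
\end{definition}

For a unital algebra this says that the connecting map $HC\to HH$ vanishes. Equivalently, the Hodge-to-de Rham spectral sequence degenerates. In that case $HC^-\cong HH[[u]]$.

\begin{proposition}\label{free}
If $A_0$ has the degeneration property, then $H(F_i)$ is a torsion-free $k[u_1,\dots,u_i]$-module.
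\end{proposition}

\begin{proof}
Write $A=A_0\oplus A'$ with $A'=\operatorname{im}I^2$. Let $h$ be zero on $A_0$ and $\frac12I^{-1}$ on $A'$, and extend it to words as a derivation. It commutes with $I^2$ and with rotations, and $[I,h]$ counts the letters from $A'$. Filtering by length, we see that restriction to words in $A_0$ is a quasi-isomorphism. So $H(F_i)$ is dual to $HC(A_0)^{\otimes i}$, and $u_a$ is dual to the periodicity map of the $a$-th factor.

The periodicity map is locally nilpotent, and by assumption surjective. Hence $HC(A_0)$ is a direct sum of copies of $k[u,u^{-1}]/k[u]$. It follows that $H(F_i)$ is a product of copies of $k[[u_1,\dots,u_i]]$.
\end{proof}

\subsection{The graph complex.}\label{sGr}

A \emph{stable ribbon graph} is a connected graph in which the flags at each vertex $v$ are divided into $i(v)\ge1$ cycles, and $v$ is given a genus $g(v)\ge0$. A vertex of order zero is called \emph{black} and must have at least three flags. The other vertices are called \emph{white}. Contracting an edge cuts or merges cycles in the same way as $c_e$. Orders add when two vertices merge, and contracting a loop raises the order by one. Contracting all edges gives a single vertex. Its type is the \emph{type} of the graph and its cycles are the \emph{faces}.

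Fix a type $(i,g)$ of order $\ell\ge1$. Let $\mathcal K_*$ be spanned by the stable ribbon graphs of this type with numbered faces and unlabelled legs, with at least one leg on every face. Graphs are oriented by an ordering $e_1,e_2,\dots$ of the edges, up to even permutations, and graded by the number of edges. Graphs having a vertex of order $\ell$ are set to zero. The differential is
\begin{equation*}
\Gamma\mapsto\sum_j(-1)^{j-1}\bigl(\Gamma\setminus e_j-\Gamma/e_j\bigr).
\end{equation*}
The term $\Gamma\setminus e$ is present only if $e$ leads to a black vertex all of whose other flags are legs. It is obtained by replacing $e$ and this vertex with one leg. Let $\mathcal K^*$ be the dual complex.

Given a solution of order $\ell-1$, put $S_{i(v),g(v)}$ at each vertex $v$ and apply the operators $c_e$ for all edges, in the given order. This defines a tensor $W_\Gamma$ on the legs. For $\phi\in\mathcal K^*$ put
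\begin{equation*}
W(\phi)=\sum_\Gamma\frac{\phi(\Gamma)}{|\Aut\Gamma|}\,W_\Gamma\in F_i,
\end{equation*}
where the legs of $\Gamma$ are labelled by the letters of the $i$ cyclic words. For given words the sum is finite.

The equation at a vertex $v$ says that $IS_{i(v),g(v)}$ is minus the sum over all one-edge graphs of the type of $v$. So $IW_\Gamma$ is minus the sum over all splittings of vertices of $\Gamma$, and splitting is transposed to $\Gamma\mapsto\Gamma/e$. Grafting $m$ onto a leg is transposed to $\Gamma\mapsto\Gamma\setminus e$. Therefore $W:\mathcal K^*\to F_i$ is a chain map.

Moreover, the functionals on graphs with labelled legs form a family as in section \ref{sPer}, with $M^\lambda=\mathcal K^*$, and $W$ comes from a morphism of such families. Hence \emph{$W$ commutes with $u_1,\dots,u_i$}. On $H(\mathcal K^*)$ these operators have degree two.

\begin{proposition}\label{growth}
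The spaces $H_j(\mathcal K_*)$ are finite-dimensional. If $i=1$ they vanish for large $j$. If $i\ge2$ then $\dim H_j(\mathcal K_*)=O(j^{i-2})$.
\end{proposition}

\begin{proof}
Remove the legs of a graph, and then repeatedly remove univalent black vertices together with their edges. Call the result the \emph{core}. A \emph{corner} is a gap between consecutive flags of a cycle. The graph consists of its core, a planar forest in each corner of the core, and a nonempty cyclic forest on each white cycle that has lost all its flags. I call such cycles \emph{free}.

\emph{Forests.} The forests in one corner span a dg algebra $R$ under concatenation. As a graded algebra it is free on planar rooted trees, including the bare leg $x$. Let $\bar R$ be its augmentation ideal. Filter $R$ by the number $n$ of legs. For $n\ge2$, contracting the root edge is a bijection from the forests consisting of one tree to the forests consisting of several trees. So this graded piece is acyclic. The tree with one vertex and two legs has differential $x-x^2$. Therefore
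\begin{equation*}
H(R)=k[x]/(x^2-x)\cong k\times k,\quad\text{in degree }0.
\end{equation*}

The cyclic forests span $Z=\bar R/[\bar R,\bar R]$. Since $R$ is free, $Z$ is quasi-isomorphic to $C^\lambda(\bar R)$, by the computation of the cyclic homology of tensor algebras \cite[3.1.6]{L}. As $H(\bar R)\cong k$, we get $\dim H_j(Z)=\dim HC_j(k)\le1$.

A bivalent black vertex of the core carries a forest on each side, and the two are not both empty. Such pairs span the augmentation ideal $\bar\Lambda$ of $\Lambda=R\otimes R^{op}$. We have $H(\Lambda)\cong k^4$ and $H(\bar\Lambda)\cong k^3$, in degree $0$.

\emph{The case $\ell=1$.} Here $i=2$, all vertices are black, and the core is a circle. So $\mathcal K_*$ is a direct summand of the shifted complex $C^\lambda(\bar\Lambda)$, namely the summand in which both faces have legs. Its homology has dimension at most three in each degree.

\emph{The case $\ell\ge2$.} Erase the bivalent black vertices of the core, and call the result the \emph{skeleton} $\Sigma$. It has at most $\ell$ white vertices and first Betti number at most $\ell$, and its black vertices are at least trivalent. So there are finitely many skeleta. Each has an edge, because no vertex has order $\ell$. Hence the number $f$ of free cycles is at most $i-1$.

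Each term of the differential either preserves the skeleton or contracts one of its edges. Filter by the number of edges of the skeleton. Dropping the condition that every face has a leg only adds direct summands. After this is done, the graded piece belonging to $\Sigma$ is the space of $\Aut\Sigma$-coinvariants of $\mathcal K(\Sigma)\otimes Z^{\otimes f}$. Here $\mathcal K(\Sigma)$ records the forests in the corners of $\Sigma$ and the chains of bivalent vertices on its edges.

To compute the homology of $\mathcal K(\Sigma)$, let $M$ be the tensor product of copies of $R$, one for each corner of $\Sigma$. Direct the edges of $\Sigma$. The two ends of an edge make $M$ a $\Lambda$-bimodule, by concatenation in the adjacent corners. The bimodule structures of different edges commute. Contracting a piece of a subdivided edge either multiplies two neighbouring elements of $\bar\Lambda$ or lets one of them act on $M$. Thus, up to a shift, $\mathcal K(\Sigma)$ is obtained from $M$ by forming the normalized Hochschild complex
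\begin{equation*}
M\mapsto\bigoplus_{r\ge0}M\otimes\bar\Lambda[1]^{\otimes r}
\end{equation*}
once for each edge. The algebra $H(\Lambda)$ is separable. So, by the spectral sequence of the filtration by $r$, each step preserves the property of having finite-dimensional homology concentrated in degree $0$. Hence $H(\mathcal K(\Sigma))$ is finite-dimensional.

The homology of the graded piece is therefore finite-dimensional if $f=0$, and has dimension $O(j^{f-1})$ in degree $j$ if $f\ge1$. Summing over the finitely many skeleta proves the claim.
\end{proof}

\begin{theorem}\label{torsion}
For every type $(i,g)$ of order $\ell\ge1$ there is a nonzero polynomial $P_{i,g}\in\mathbb Q[u_1,\dots,u_i]$ with the following property. For any $(A,\beta,I,m)$ and any solution of order $\ell-1$, the tensor $O_{i,g}$ is a cocycle, and
\begin{equation*}
P_{i,g}(u_1,\dots,u_i)\,[O_{i,g}]=0\quad\text{in }H(F_i).
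\end{equation*}
\end{theorem}

\begin{proof}
Let $o\in\mathcal K^1$ take the value $1$ on every one-edge graph whose vertices have order less than $\ell$. Then $W(o)=O_{i,g}$.

To see that $o$ is a cocycle, take a graph $\Gamma$ with two edges $e,e'$. If both lie in the core, its differential is $\pm(\Gamma/e-\Gamma/e')$. Otherwise exactly one of them, say $e$, lies outside the core. Then $\Gamma/e'$ has a vertex of order $\ell$, and the differential is $\pm(\Gamma\setminus e-\Gamma/e)$. In both cases $o$ vanishes on it.

The homogeneous polynomials of degree $s$ in $u_1,\dots,u_i$ form a space of dimension $\binom{s+i-1}{i-1}$. Applied to $[o]$, they give elements of $H^{2s+1}(\mathcal K^*)$. By proposition \ref{growth} this space has smaller dimension for large $s$. So some nonzero polynomial kills $[o]$. It can be taken rational, since $\mathcal K^*$ is defined over $\mathbb Q$. Now apply $W$.
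\end{proof}

\begin{theorem}\label{main}
Suppose that $A_0=\ker I^2$ has the degeneration property. Then every solution of finite order, and in particular $m$ itself, extends to a solution of the equivariant noncommutative Batalin-Vilkovisky equation (\ref{BV}).
\end{theorem}

\begin{proof}
Take a solution of order $\ell-1$. By theorem \ref{torsion} and proposition \ref{free}, every $O_{i,g}$ of order $\ell$ is exact in $F_i$. Averaging a primitive over permutations of the words gives a term $S_{i,g}$ satisfying (\ref{comp}). Continue by induction.
\end{proof}

\begin{corollary}\label{sub}
Under the same assumption, the restriction of $m$ to any full subcategory extends to a solution of (\ref{BV}).
\end{corollary}

\begin{proof}
Evaluate $c_e$ on words in the subcategory. No empty cycle is created, so the source and target of the contracted letters also occur in the remaining words. Hence the contracted letters lie in the subcategory, and restriction commutes with $\Delta$ and the bracket.
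\end{proof}

\begin{remark}
The solution can be transferred to the image of an idempotent $Id-[I,H]$ by the sum over stable ribbon graphs of \cite[theorem 5]{B10}. So degeneration can replace the hypothesis $\Delta m=0$ of \cite[theorem 4]{B10}. It is not necessary in general: the associative algebra $k[t]/t^2$ satisfies $\Delta m=0$ and does not have the degeneration property.
\end{remark}

\section{Smooth algebras.}\label{sSmooth}

From now on $I^2=0$. A cohomologically unital algebra is \emph{smooth} if its diagonal bimodule is perfect.

For a Hochschild cochain $\xi$ without constant term, and cyclic words $x,y$, put
\begin{equation*}
\dv\xi\,(x,y)=\sum\str\bigl(v\mapsto\xi(x',v,y')\bigr),
\end{equation*}
where $x'$ and $y'$ run over the rotations of $x$ and $y$. Then $\Delta m$ is $\dv\mu$, up to normalization.

Suppose that $A$ is strictly unital, and let $(C,b,B)$ be its normalized Hochschild mixed complex. By \cite[proposition 5.22]{Sh}, the Mukai pairing on $HH$ is induced by the even chain map
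\begin{equation}\label{muk}
\langle x,y\rangle=\pm\sum\str\bigl(v\mapsto\mu(x',\mu(x'',v,y''),y')\bigr).
\end{equation}
The sum is over the rotations $x'x''$ of $x$ and $y''y'$ of $y$ for which the first letter of $x$ lies in $x'$ and the first letter of $y$ lies in $y''$. The pairing on $HH$ is nondegenerate if $A$ is smooth, see \cite{Shk} and \cite[proposition 5.24]{Sh}. A unit can only enter a binary product, so
\begin{equation}\label{mukB}
\langle x,By\rangle=\pm\dv\mu\,(x,y)=\pm\langle Bx,y\rangle .
\end{equation}
This computation is due to Efimov \cite[section 3]{E}.

\begin{theorem}\label{smooth}
For a smooth cyclic $A_\infty$-algebra with odd or even scalar product, the following are equivalent:
\begin{enumerate}
\item $m$ extends to a solution of (\ref{BV});
\item $\Delta m$ is exact in $F_2$;
\item the Hodge-to-de Rham spectral sequence degenerates.
\end{enumerate}
\end{theorem}

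\begin{proof}
The implication (1)$\Rightarrow$(2) is the equation of order one, and (3)$\Rightarrow$(1) is theorem \ref{main}. Assume (2).

First I reduce to the strictly unital case. We have
\begin{equation*}
\dv[\xi,\eta]=\xi\dv\eta-(-1)^{\bar\xi\bar\eta}\eta\dv\xi .
\end{equation*}
Indeed, the terms of $\dv(\xi\circ\eta)$ in which the traced input enters $\eta$ are symmetric in $\xi$ and $\eta$, by cyclicity of the supertrace, and cancel in the commutator. The remaining terms give the right-hand side. An $A_\infty$-isomorphism with identity linear term has the form $e^\xi$. Along the path $\mu_s=e^{s\operatorname{ad}\xi}\mu$, the identity shows that the derivative of $e^{-s\xi}\dv\mu_s$ is $d$-exact. So exactness of $\dv\mu$ is preserved by such isomorphisms. By \cite[lemma 2.1]{Se}, one of them makes $A$ strictly unital. Cyclicity may be lost, but it is not used below.

Let $y$ represent a cycle of $C^\lambda$. Its image under the connecting map $HC\to HH$ is the class of $By$. Since $\dv\mu$ is exact, (\ref{mukB}) gives $\langle x,By\rangle=0$ for every Hochschild cycle $x$. By nondegeneracy $By$ is exact. So the connecting map vanishes, which is (3).
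\end{proof}

\begin{corollary}
Every $\mathbb Z$-graded smooth cyclic $A_\infty$-category, and every full subcategory of one, extends to a solution of (\ref{BV}).
\end{corollary}

\begin{proof}
Kaledin \cite[theorem 5.4]{Ka} proved degeneration for smooth and proper $\mathbb Z$-graded dg algebras in characteristic zero. Apply theorem \ref{main} and corollary \ref{sub}.
\end{proof}

For example, let $E$ be a perfect complex on a smooth projective Calabi-Yau variety. Take a cyclic minimal model \cite[section 10]{KS} of the category whose objects are $E$ and a generator. The corollary extends the resulting cyclic $A_\infty$-structure on $\operatorname{Ext}^*(E,E)$ to a solution.

\begin{remark}
For smooth algebras that are only $\mathbb Z/2\mathbb Z$-graded, degeneration is a conjecture of \cite{KS}, which as far as I know is open. Theorem \ref{smooth} shows that, for cyclic algebras, it is equivalent to the solvability of (\ref{BV}).
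\end{remark}

\section{Boundary components without legs.}\label{sNu}

In this section $A$ is strictly unital, with units $1_p$. I allow an empty cyclic word $\varnothing_p$ for each object $p$, with dual variable $\nu_p$, and no longer set $c_e$ to zero when an empty cycle appears. This is the version of (\ref{BV}) studied in \cite{Ha}, \cite{GGHZ}, \cite{U1}. For one object and odd $\beta$, it specializes at $\nu=N$ to the usual quantum master equation on $gl(N)\otimes V$. Empty cycles are counted in $i$, and (\ref{comp}) keeps its form. The Chern character $\ch(p)$ is the class of $1_p$ in $HC^-=H(C[[u]],b+uB)$.

\begin{theorem}\label{nu}
If $A$ has the degeneration property and $\ch(p)=0$ for all objects $p$, then $m$ extends to a solution of the equation with empty cycles. If $A$ is smooth, both conditions are necessary.
\end{theorem}

\begin{proof}
Let $\bar C^\lambda$ be the quotient of $C^\lambda$ by the words containing a unit, and put $C^+=\bar C^\lambda\oplus\bigoplus_pk\varnothing_p$. I look for \emph{normalized} terms of positive order, that is, for $S_{i,g}$ in the dual of $(C^+)^{\otimes i}$. Let $q:C\to C^+$ be the projection. Let $B^+:C^+\to C$ put a unit in front of each rotation of a word, with $B^+\varnothing_p=1_p$. Then $B=B^+q$ and $qB^+=0$.

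\emph{Step 1: lifting cycles.} Let $E\subset C$ be the span of the units. The map $(C/E)[u^{-1}]\to\bar C^\lambda$ is a surjective quasi-isomorphism \cite[2.2.14]{L}. (In the $A_\infty$ case, filter by the number of letters other than units.) So every cycle $x\in\bar C^\lambda$ has the form $qx_0$, for a finite sequence $x_0,x_1,\dots$ in $C$ with
\begin{equation}\label{down}
\varepsilon_j:=bx_j+Bx_{j+1}\in E .
\end{equation}
Then $(b+uB)\sum x_ju^{-j}=uB^+x+\sum\varepsilon_ju^{-j}$. The units are exact, so $B^+x$ is exact in $C((u))$. By degeneration $HC^-$ has no $u$-torsion, so $B^+x$ is exact in $C[[u]]$. The same holds for $B^+\varnothing_p=1_p$. Hence for every cycle $y\in C^+$ there are $y_1,y_2,\dots\in C$, of the same parity as $y$, with
\begin{equation}\label{up}
B^+y+by_1=0,\qquad By_j+by_{j+1}=0 .
\end{equation}
Let $\mathcal C_r=C^+\oplus C^{\oplus r}$, with differential $(y,y_1,\dots,y_r)\mapsto(by,\,B^+y+by_1,\,By_1+by_2,\dots)$. We have shown that the projection $\mathcal C_r\to C^+$ is surjective on homology for every $r$.

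\emph{Step 2: order one.} Now $\Delta m$ is, up to normalization, the odd functional $\omega=\dv\mu$, evaluated also on empty words. If its arguments contain a unit, it can be nonzero only on the pairs $(1_p,\varnothing_{p'})$ and $(\varnothing_{p'},1_p)$. There it equals $\pm\langle1_p,1_{p'}\rangle=0$. So $\omega$ is normalized, and (\ref{muk}) gives
\begin{equation*}
\omega(qx,y)=\pm\langle x,B^+y\rangle,\qquad \omega(y,qx)=\pm\langle B^+y,x\rangle\qquad(x\in C,\ y\in C^+).
\end{equation*}
Take homogeneous cycles $x\in\bar C^\lambda$ and $y\in C^+$. Using (\ref{up}), (\ref{down}) and (\ref{mukB}) in turn,
\begin{equation*}
\omega(x,y)=\pm\langle x_0,by_1\rangle=\pm\langle bx_0,y_1\rangle=\pm\langle\varepsilon_0,y_1\rangle\pm\langle x_1,By_1\rangle=\dots=\sum_j\pm\langle\varepsilon_j,y_{j+1}\rangle .
\end{equation*}
Each $qy_{j+1}$ is a cycle. So $\omega(x,y)$ is a linear combination of numbers $\omega(\varnothing_p,z)$, where $z\in\bar C^\lambda$ is a cycle of the same parity as $y$.

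If $y$ is an empty word, then $z$ is even and these numbers vanish, because $\omega$ is odd. Thus $\omega(x,\varnothing_p)=0$ for every cycle $x$. By the symmetry of $\omega$, all the numbers $\omega(\varnothing_p,z)$ vanish. So $\omega$ vanishes on homology and is exact. This gives a normalized $S_{2,0}$.

\emph{Step 3: order $\ell\ge2$.} Suppose that normalized terms of lower order have been chosen. A \emph{marked graph} is a stable ribbon graph of type $(i,g)$ with numbered faces, with all vertices of order less than $\ell$, and with a height $h_a\ge0$ for each face. A face of height zero has no legs, and a face of positive height has exactly one. White vertices may have empty cycles. Let $\mathcal G$ be the span of the oriented marked graphs.

There are three operations on such graphs.
\begin{itemize}
\item $\partial$ is the sum over splittings of vertices, transposed to edge contraction.
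\item $\iota_a$ attaches a leg to the legless face $a$, summing over its corners. An empty cycle counts as one corner.
\item $\delta_a$ is zero unless the leg of face $a$ sits at a trivalent black vertex. In that case it erases the leg and the vertex. The two edges, placed first in the orientation and in their order along the face, are replaced by one. The overall sign is that of the unit axiom.
\end{itemize}
Clearly $\delta_a\iota_a=0$, and operations on different faces supercommute. Also $\partial$ commutes with $\iota_a$ and anticommutes with $\delta_a$. The only terms to check are those in which $\partial$ moves the leg from a corner onto an adjacent edge, and they cancel in pairs. For $\iota_a$, each side of an edge is reached from both of its ends. For $\delta_a$, the two moves from a given corner give the same graph with opposite orientations. So $\mathcal G$ is a complex with differential $-\partial+\sum_aD_a$. Here $D_a$ lowers $h_a$ by one; it is $0$ for $h_a=0$, $\delta_a$ for $h_a=1$, and $\iota_a\delta_a$ for $h_a>1$.

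For a marked graph $\Gamma$, let $\widetilde W(\Gamma)$ be the sum of the tensors $W_{\Gamma'}$ over all ways of attaching further legs in the corners of $\Gamma$. The original leg of a face is read as the first letter of a Hochschild chain. The further legs sit at white vertices or at black vertices of valency at least four, so they are normalized. Thus, if all heights are at most $r$, then $\widetilde W(\Gamma)$ is a functional on $\mathcal C_r^{\otimes i}$, supported on the summand given by the heights.

This defines a chain map. Indeed, $\iota_a$ is transposed to $q$. The operation $\delta_a$ is transposed to $B^+$, since a unit survives only at a trivalent black vertex. Finally, apply the equation at each vertex as in section \ref{sGr}. A splitting not accounted for by $\partial\Gamma$ creates a black vertex with at most two flags besides the further legs. If this vertex meets one edge, the term cancels against a grafting term of $b$. If it meets two edges, the same graph arises from both ends of the old edge with opposite orientations. It cannot carry only a loop, since $\ell\ge2$.

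I claim that $\mathcal G$ is acyclic. Filter by the number of edges of the skeleton. For each skeleton choose a face $a$ that borders an edge. Let $\Gamma_a$ be obtained from $\Gamma$ by removing the leg of this face, if there is one, and erasing any resulting bivalent black vertex. Filter further by $|Edge(\Gamma_a)|-2\sum_{a'\ne a}h_{a'}$. This number is bounded above, and each term of the differential either raises it or preserves $\Gamma_a$ and the other heights. The graded pieces are the $\Aut\Gamma_a$-coinvariants of
\begin{equation*}
k\xleftarrow{\ \delta\ }P\xleftarrow{\ \iota\delta\ }P\xleftarrow{\ \iota\delta\ }\cdots .
\end{equation*}
Here $P$ records the position of the leg, either at a corner or on a side of an edge. It is the cellular cochain complex of the boundary circle of the face. The map $\iota$ includes the constants and $\delta$ integrates over the circle. So this complex is acyclic, and the claim follows.

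Let $o\in\mathcal G$ be the sum of the one-edge graphs with all heights zero, with weights $1/|\Aut\Gamma|$. It is the result of applying $\partial$ to a single vertex of order $\ell$, so it is a cocycle. Also $\widetilde W(o)=O_{i,g}$. By the claim, $o$ is a coboundary. Hence $O_{i,g}$ becomes exact on $\mathcal C_r^{\otimes i}$ for some $r$. By step 1 and the K\"unneth formula it is exact on $(C^+)^{\otimes i}$. This gives a normalized $S_{i,g}$ and completes the induction.

\emph{Step 4: necessity.} Let $A$ be smooth and suppose that a solution exists. The part of the order one equation without empty cycles gives degeneration, by theorem \ref{smooth}. The part with one empty cycle says that the cyclic cochain $\omega(\varnothing_p,\cdot)$ is exact. In particular it vanishes on units, so it is normalized. If $w=\sum w_ju^j$ is a cycle in $C[[u]]$, then each $qw_j$ is the image of a class in $HC$. Hence $\langle1_p,w_j\rangle=\pm\omega(\varnothing_p,qw_j)=0$ for all $j$.

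So $\ch(p)$ is orthogonal to $HC^-$ for the higher residue pairing, which is the $u$-sesquilinear extension of (\ref{muk}), see \cite{Sh}. This pairing on $HC^-\cong HH[[u]]$ is nondegenerate, because it is so modulo $u$. Therefore $\ch(p)=0$.
\end{proof}

\begin{corollary}\label{object}
Suppose that $A$ has the degeneration property, and that $\ch(p)=0$ for one object $p$. Then the algebra $A_{pp}$ extends to a solution of the equation with empty cycles.
\end{corollary}

\begin{proof}
Replace every other object $p'$ by $p'\oplus\Pi p'$. This gives a Morita equivalent cyclic category in which all Chern characters vanish. Apply theorem \ref{nu}, set the other variables $\nu_{p'}$ to zero, and restrict to $p$ as in corollary \ref{sub}.
\end{proof}

\section{An obstruction of order two.}\label{sEx}

I return to the equation without empty cycles, and show that the implication (2)$\Rightarrow$(1) of theorem \ref{smooth} fails without smoothness.

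\begin{theorem}\label{example}
There is a strictly unital cyclic $A_\infty$-algebra of dimension $40$, with odd scalar product and $I=0$, which has a solution of order one but no solution of order two.
\end{theorem}

\begin{proof}
I describe $A_\infty$-structures dually, by an odd derivation $Q$ of the completed free algebra on the coordinates. Cyclic words are written in parentheses.

\emph{Step 1: a bimodule.} This step is a variant of the construction in \cite{E}. Let $T_1$ and $T_2$ be the cobar constructions of the augmentation ideals of $k[t]/t^6$ and $k[\theta]/\theta^6$, with $t$ even and $\theta$ odd. They are free on generators $a_n$ and $b_n$ of weight $n$, for $1\le n\le5$. The generator $a=a_1$ is odd and $b_1$ is even. The differential $Q$ preserves weight and raises length by one.

The periodic bimodule resolution of either algebra has generators of weights $0,1,6,7,12,\dots$. So a cohomology class of $T_1$ or $T_2$ of weight $n$ has length at most $2\lfloor n/6\rfloor+1$. The same bound holds for cyclic words, since in positive weight $HC_{j-1}$ embeds in $HH_j$ \cite[4.1.13]{L}. For $n\ge2$ we have $4\lfloor n/6\rfloor+2\le n$. Hence, in $T_1\otimes T_2^{op}$ and in the tensor product of the two complexes of cyclic words,
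\begin{equation}\label{van}
\text{every cocycle of weight $(n,n)$, $n\ge2$, and length greater than $n$ is exact.}
\end{equation}
Put $\alpha_1=a\otimes b_1$. By (\ref{van}) we can choose inductively odd elements $\alpha_n\in T_1\otimes T_2^{op}$, of weight $(n,n)$ and length $n+1$, with $Q\alpha_n=\sum_j\alpha_j\alpha_{n-j}$. Then $\alpha=\sum\alpha_n$ satisfies $Q\alpha=\alpha^2$.

\emph{Step 2: the algebra.} Define a strictly unital $A_\infty$-category $\mathcal B$ with two objects. The endomorphisms of the first object form the even associative algebra
\begin{equation*}
U=k\langle s,t\rangle/(s^2,\ t^6,\ ts-2st),
\end{equation*}
with basis $t^j,st^j$, $0\le j\le5$. Identify $a_n$ with the coordinate of $t^n$. At the second object take the coordinates $b_2,\dots,b_5$ and two even closed coordinates $x,z$, substitute
\begin{equation*}
b_1=x^3+z^3+xzx-x^2z,
\end{equation*}
and adjoin a unit. Finally take one even coordinate $y$ for a morphism between the two objects, with $Qy=\alpha y$. This is a sum of terms $\pm\alpha'y\alpha''$ with $\alpha'\in T_1$ and $\alpha''\in T_2$. The units add the usual quadratic terms to $Q$. The dimension of $\mathcal B$ is $12+7+1=20$.

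Let $A=\mathcal B\oplus\Pi\mathcal B^\vee$, with coordinates $w$ and dual coordinates $w^*$. Put
\begin{equation*}
m=f+\sum_w\pm(Q(w)\,w^*),\qquad f=(x^3)+(z^3)=(b_1),
\end{equation*}
where the sum is the Hamiltonian of $Q$. Since $Q^2=0$ and $Qf=0$, we have $\{m,m\}=0$. All terms of $m$ have length at least three, so no coboundary has a linear term.

\emph{Step 3: order one.} Only the contraction of $y$ with $y^*$ contributes to $\Delta m$, and it gives the terms $\pm(\alpha')(\alpha'')$. Before the substitution for $b_1$ their sum is already a cocycle, being $\Delta m$ for the double of the unsubstituted category. By (\ref{van}) its components with $n\ge2$ are exact. Hence
\begin{equation*}
\Delta m=c\,(a)f+dG,\qquad c\ne0,
\end{equation*}
where $G$ contains no starred letters.

Give the coordinates of $t^n$ and $st^n$ weight $n$, give $b_n$ weight $-n$, give $x$ and $z$ weight $-1/3$, and give $y$ and the second unit weight $0$. The corresponding Euler field commutes with $Q$. Its Hamiltonian $J$ satisfies $dJ=\pm f$ and $\{J,(a)\}=\pm(a)$. Also $d(a)=0$. So, for a suitable sign,
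\begin{equation*}
S^0=-G\pm c\,(a)J\quad\text{satisfies}\quad dS^0+\Delta m=0,\qquad\Delta''S^0=\pm c\,(a).
\end{equation*}

The equation of type $(1,1)$ is $dS_{1,1}+\Delta''S_{2,0}=0$. It forces $\Delta''S_{2,0}$ to have no linear term. By the K\"unneth formula, any admissible $S_{2,0}$ differs from $S^0$ by a coboundary and a convergent sum of products $\varphi\psi$ of cocycles in $F_1$. The operator $\Delta''$ takes coboundaries to coboundaries and $\varphi\psi$ to $\pm\{\varphi,\psi\}$. It remains to prove that \emph{the word $(a)$ does not occur in the bracket of two cocycles}.

\emph{Step 4: no cocycle $\psi$ contains $(aa^*)$.} We may assume that $\psi$ is odd. Let $v$ be the even linear vector field defined by its quadratic part. A word in $\{m,\psi\}$ arises from a monomial of $m$ by removing one letter and inserting a word.

A word of length three in $x,z$ can arise in this way only from $f$. So $3(x^2v(x))+3(z^2v(z))$ contains no such word. Hence neither $v(x)$ nor $v(z)$ involves $x$ or $z$.

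Next consider the word $X=(a\,y\,xzx\,y^*)$. Its adjacent pairs of letters show that it cannot arise from a cubic term of $m$. It cannot arise from $(Q(b_n)b_n^*)$, since $Q(b_n)$ has no monomial that is a subword of $X$. It cannot arise from $\alpha_n$ with $n\ge2$: in that case neither $\alpha'$ nor $\alpha''$ is a subword of $X$, and only one letter is removed. So the coefficient of $X$ in $d\psi$ is, up to sign, its coefficient in $v(a\,y\,b_1\,y^*)$.

The letters $x,z$ contribute nothing, by the previous paragraph. The diagonal entries of $v$ at $y$ and $y^*$ cancel. What remains is the coefficient of $a$ in $v(a)$, which must therefore vanish. This is, up to sign, the coefficient of $(aa^*)$ in $\psi$.

\emph{Step 5: brackets.} The coefficient of $(a)$ in $\{\varphi,\psi\}$ comes from the linear part of one cocycle and the quadratic part of the other. It depends only on their restrictions to the first object, whose endomorphisms form the associative algebra $U\oplus\Pi U^\vee$. There the linear part of $\varphi$ is a trace. It consists of a trace $\tau$ on $U$ and a central element $\zeta\in U$. The quadratic part of $\psi$ is a derivation preserving $\beta$. Its restriction to $U$ consists of derivations $D:U\to U$ and $D':U\to U^\vee$. The contribution to the coefficient of $(a)$ is $\pm\tau(Dt)\pm(D't)(\zeta)$. I show that both terms vanish.

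Write $Dt=g(t)+s\,h(t)$. Applying $D$ to $ts=2st$ gives $g(2t)=2g(t)$, so $g=\lambda t$. By step 4, $\lambda=0$. Applying $D$ to $t^6=0$ gives $63\,h(0)\,st^5=0$, so $h(0)=0$. For $j\ge1$ we have $st^j=[t,st^{j-1}]$. Hence $\tau(Dt)=0$.

The centre of $U$ is spanned by $1$ and $st^5$. We have $(D't)(1)=\pm(D'1)(t)=0$, since $\beta$ is preserved. Also $0=D'(t^6)(s)=63\,(D't)(st^5)$. Hence $(D't)(\zeta)=0$.

This proves the theorem for $A$ as a category with two objects. It also holds for $A$ as an algebra with one object. Indeed, cyclic cohomology can be computed relative to the separable subalgebra spanned by the two units \cite[1.2.13]{L}. So the cocycles $\varphi,\psi$ in step 3 can still be taken to be supported on composable words.
\end{proof}

\end{document}
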